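\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Noisy decoding by polynomial maps: the order of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a polynomial map of degree $d$ over $\F_p$ recovers a random $k$-symbol message when each symbol of its codeword is resampled with probability $\sigma$. For every code, we bound this probability by $\exp(-c_{p,d}\,\sigma^r k/\ln(2+1/\sigma))$, where $r$ is an explicit integer. It is the largest power of two not exceeding $d$ when $p=2$, and it is $\lceil d/2\rceil$ when $p>d$. The best previous bound had $\sigma^d$ in the exponent. The power $r$ is optimal for all $p$ and $d$. The logarithm can be dropped for codes of constant rate, but not in general. At low noise this determines the minimal degree of a reliable binary decoder exactly, for long ranges of $k$.

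We also improve the known exponent at every fixed noise level, by a factor exponential in $d$. The main tool for the first result is a test which certifies that a polynomial map vanishes at a point, using a random hash of its values on a subspace of bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

Shannon~\cite{Sha} showed that redundancy makes it possible to communicate reliably over a noisy channel. His theorem places no limit on the computation done by the receiver. A weak receiver may be unable to use the redundancy, however much of it the sender supplies. This paper quantifies that limitation for receivers which evaluate polynomials of low degree.

\subsection{Error model}
Let $p$ be a prime and write $\F=\F_p$. A \emph{code} is an arbitrary map $E:\F^k\to\F^n$, and its \emph{rate} is $k/n$. We write $I\sim[n]_\sigma$ for a random set containing each $i\in[n]$ independently with probability $\sigma$, and $\F^I$ for the space of vectors supported on $I$. The noise distribution $\mu_\sigma$ picks $I\sim[n]_\sigma$ and then a uniform element of $\F^I$. Adding this noise gives the symmetric channel of bias $\rho=1-\sigma$. Throughout, $0<\sigma<1$, and $\mu$ denotes the uniform distribution.

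The \emph{success probability} of a decoder $\phi:\F^n\to\F^k$ is
\[
\Succ(E,\phi)=\Pr_{x\in\F^k,\;Z\sim\mu_\sigma}\big[\phi(E(x)+Z)=x\big].
\]
We call $-\frac1k\ln\Succ(E,\phi)$ its \emph{exponent}.

\subsection{Circuits and polynomial maps}
An NC$^0[\oplus]$ circuit has constant depth and is built from gates of fan-in two and parity gates of any fan-in. Each layer at most doubles the degree over $\F_2$. A circuit of depth $t$ therefore computes a polynomial map of degree at most $2^t$, where the degree of a map is the largest degree of its coordinates. We state all results for polynomial maps.

\subsection{Hardness of decoding}
Bri\"et, Buhrman, Castro-Silva and Neumann~\cite{BBCN} proved that, for fixed $p$, $\sigma$ and degree $d$, the success probability tends to zero as $k\to\infty$, uniformly over all codes. They conjectured that the decay is exponential. Lu, He and Tang~\cite{LHT} recently proved this in the form
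\begin{equation}\label{eq:LHT}
\Succ(E,\phi)\le\big(1+s_0^d+\dots+s_0^{(p-1)d}\big)^{-k},
\end{equation}
where $s_0$ solves $1+s_0+\dots+s_0^{p-1}=(1-\sigma+\sigma/p)^{-1}$. Here $\sigma/2\le s_0<\sigma$, and $s_0=\sigma/(2-\sigma)$ when $p=2$. The exponent in~\eqref{eq:LHT} is of order $s_0^d$.

\section{Our results}

We improve~\eqref{eq:LHT} in two regimes: when the noise is low, and when the noise is arbitrary and the degree is large.

\subsection{Low noise}
The correct power of $\sigma$ in the exponent turns out to be
\[
r_p(d)=\max\big\{ap^j:\ a\ge1,\ j\ge0,\ (2a-1)p^j\le d\big\},
\]
with $a$ and $j$ integers. We have $d/2\le r_p(d)\le d$, and $r_p(d)=d$ only when $d$ is a power of $p$. Moreover,
\[
r_2(d)=2^{\lfloor\log_2d\rfloor},\qquad r_p(d)=\lceil d/2\rceil\quad\text{if }p>d.
\]

\begin{theorem}[Hardness of decoding at low noise]\label{thm:main}
For every prime $p$ and $d\ge1$ there is a $c=c(p,d)>0$ with the following property. Let $r=r_p(d)$. For all $\sigma$, $n$ and $k$, every code $E:\F^k\to\F^n$ and every $\phi:\F^n\to\F^k$ of degree at most $d$,
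\[
\Succ(E,\phi)\le\exp\bigg(-\frac{c\,\sigma^{r}k}{\ln\big(2+\min\{1/\sigma,\,n/k\}\big)}\bigg).
\]
For $p=2$ one can take $c=c_0^{\,d}$, with $c_0\in(0,1)$ an absolute constant.
\end{theorem}

The following constructions show how close this is to the truth.

\begin{theorem}[Matching decoders]\label{thm:match}
Let $r=r_p(d)$ and $\sigma\le1/(32p)$. Each of the following is achieved by some code and some decoder of degree at most $d$.
\begin{enumerate}
\item For every $k$: $n\le4prk$ and $\Succ\ge(1-p(16\sigma)^r)^k$.
\item If $d=2r$, $p^b\le1/\sigma$ and $b\mid k$: $n\le dp^bk$ and $\Succ\ge(1-2(4\sigma)^r)^{k/b}$.
\item If $p=2$, for every $k$: $\Succ\ge(1-(3\sigma/2)^r)^k$.
\end{enumerate}
\end{theorem}

Fix $p$ and $d$ and let $\sigma\to0$. Among codes of rate at least $1/(4pr)$, the optimal exponent is thus $\Theta(\sigma^r)$. Among all codes it is $\sigma^{r+o(1)}$. If $d=2r$, which holds for all even $d<p$, then for long messages the optimal exponent among all codes is $\Theta(\sigma^r/\ln(1/\sigma))$. So the logarithm in Theorem~\ref{thm:main} cannot be removed in general.

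Over $\F_2$ the constants are good enough to let the degree grow while the noise stays fixed.

\begin{corollary}[The minimal degree]\label{cor:stair}
Let $p=2$. For every $\eps>0$ there is a $\sigma_0>0$ with the following property. Let $\sigma\le\sigma_0$, let $D\ge2$ be a power of two, and suppose that
\[
(1+\eps)\frac D2\le\frac{\ln k}{\ln(1/\sigma)}\le(1-\eps)D.
\]
Then some code has a decoder of degree at most $D$ with $\Succ\ge1-\eps$. For every code, every decoder of degree less than $D$ has $\Succ\le\eps$.
\end{corollary}

\begin{proof}
The decoder of Theorem~\ref{thm:match}(3) errs with probability at most $k(3\sigma/2)^D\le(3\sigma^\eps/2)^D$. Since $r_2(D-1)=D/2$, Theorem~\ref{thm:main} gives $-\ln\Succ\ge(c_0^2\sigma^{-\eps})^{D/2}/\ln(2+1/\sigma)$ in degree $D-1$. As $\sigma\to0$, the first quantity tends to zero and the second to infinity, uniformly in $D$.
\end{proof}

The least degree needed for reliable decoding is $\Theta(\ln k)$ by~\cite{LHT}. The corollary shows that for small fixed $\sigma$ it is not asymptotic to any constant multiple of $\ln k$.

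\subsection{Arbitrary noise}
By a \emph{degree-$d$ variety} we mean the set of common zeros in $\F^n$ of any number of polynomials of degree at most $d$.

\begin{theorem}[Varieties under biased inputs]\label{thm:variety}
Let
\[
\gamma=\frac{\sigma^d}{\sigma^d+pd\ln(1/\sigma)}.
\]
Every degree-$d$ variety $V\subseteq\F^n$ satisfies $\mu_\sigma(V)\le\mu(V)^\gamma$. Consequently, $\Succ(E,\phi)\le p^{-\gamma k}$ for every code $E$ and every $\phi$ of degree at most $d$.
\end{theorem}

This replaces the base $s_0$ in~\eqref{eq:LHT} by $\sigma$. For NC$^0[\oplus]$ circuits of depth $t$ and a fixed bias $\rho$, the exponent grows by a factor $(1+\rho)^{d-o(d)}$, where $d=2^t$. The variety $\{y_1\cdots y_d=0\}$ shows that the first assertion fails for every $\gamma>\sigma^d$.

\subsection{Related results and discussion}
When $d$ is a power of $p$, the bound~\eqref{eq:LHT} already has the right order in $\sigma$, with no logarithm. For $p=2$ this was observed in~\cite[Remark~5]{LHT}, using the elementary symmetric polynomials that also appear in Appendix~\ref{app}. For all other $d$, Theorem~\ref{thm:main} gains a power of $\sigma$.

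Lemmas~\ref{lem:dom} and~\ref{lem:sep} below recast the weighted count of monomials from~\cite{LHT} so that it applies to arbitrary sets. Related uses of Hilbert functions are due to Nie and Wang~\cite{NW} and to Srinivasan~\cite{Sri}. The latter proved a robust version of a lemma of Heged\H{u}s~\cite{Heg} and applied it to the coin problem, which amounts to decoding one bit from a repetition code. Powers of $p$ play the same kind of role in Heged\H{u}s's lemma as in our Lemma~\ref{lem:two}.

Mili\'cevi\'c~\cite{Mil} showed that a multilinear variety of density $\delta$ contains one defined by $O(1+\log(1/\delta))$ forms, and Chen and Ye~\cite{CY} proved that partition rank is linear in analytic rank. We need a statement of the first kind for general polynomials in small characteristic, with equations that depend polynomially on a parameter. We prove it directly. The use of algebraic geometry over a large field follows Cohen and Moshkovitz~\cite{CM}, and passing to an extension field is also a step in the work of Moshkovitz and Zhu~\cite{MZ}.

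\subsection{Future directions}
Two gaps remain. If $r<d<2r$ and the rate is unrestricted, our upper and lower bounds on the exponent differ by a factor of order $\ln(1/\sigma)$. We expect the truth to be $\Theta(\sigma^r)$. We have also not found the exact base of the exponent for fixed $\sigma$. For $p=2$, small $\sigma$ and $d\to\infty$ through powers of two, our results place it between $\sigma$ and $3\sigma/2$.

\section{Techniques}

\subsection{Comparing two received words}
Split the coordinates at random into $O(r/\sigma)$ blocks, so that a union of $r$ blocks is no denser than the noise. Suppose that $\phi$ is constant under changes to at most $r$ blocks, both at $y$ and at $y'$. The definition of $r$ then forces $\phi(y)=\phi(y')$. There are $O(\sigma^{-r})$ choices of $r$ blocks, and this is where the power $\sigma^r$ comes from.

\subsection{Separating messages by polynomials}
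A decoder with success probability $e^{-R}$ is only constant on a fraction $e^{-O(R+1)}$ of the changes to $r$ given blocks. We show that $O(R+1)$ equations of bounded degree suffice to certify that a change is of this kind. Combining the certificates gives polynomials of degree $O(\sigma^{-r}(R+1))$ which separate words decoded to one message from words decoded to any other. A dimension count then bounds the number of messages.

We will often use the following form of the Schwartz--Zippel bound. If $P$ has degree at most $\Delta$ and is not the zero function on $\F^n$, then
\begin{equation}\label{eq:SZ}
\mu(\{P\ne0\})\ge2^{-\Delta}.
\end{equation}
Indeed, if the reduced form of $P$ has leading monomial $y^\alpha$, the footprint bound gives density at least $\prod_i(1-\alpha_i/p)\ge2^{-|\alpha|}$.

\section{Warm-up: Two codewords}\label{sec:warm}

Let $\phi$ have degree at most $d$ and let $r=r_p(d)$. Let $B_1,\dots,B_w$ be a partition of $[n]$, with empty blocks allowed. Put $B_S=\bigcup_{i\in S}B_i$, and let $v_B$ be the projection of $v$ to $\F^B$. Define
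\begin{equation}\label{eq:g}
g_y(v)=\big(\phi(y+v_{B_S})-\phi(y)\big)_{S\subseteq[w],\,|S|\le r}.
\end{equation}
This map has degree at most $d$ jointly in $(y,v)$, and $g_y(0)=0$.

\begin{lemma}[Two-point lemma]\label{lem:two}
If $g_y(y'-y)=0$ and $g_{y'}(y-y')=0$, then $\phi(y)=\phi(y')$.
\end{lemma}

\begin{proof}
Let $f$ be a coordinate of $\phi$ and let $v=y'-y$. Let $F(t_1,\dots,t_w)$ be the multilinear polynomial that agrees with $f(y+\sum_it_iv_{B_i})$ on $\{0,1\}^w$. It has degree at most $d$.

By the first hypothesis, $F-F(\mathbf 0)$ vanishes at all Boolean points of weight at most $r$. By M\"obius inversion it has no monomial of degree at most $r$. The second hypothesis gives the same for $F(\mathbf 1-t)-F(\mathbf 1)$. So the univariate polynomial $G(t)=F(t,\dots,t)$ satisfies
\[
t^{r+1}\mid G-G(0),\qquad(t-1)^{r+1}\mid G-G(1).
\]
Suppose $G$ is not constant. Write $G=H^{p^j}$ with $H'\neq0$, and let $a=\lceil(r+1)/p^j\rceil$. Then $t^a\mid H-H(0)$ and $(t-1)^a\mid H-H(1)$, so $t^{a-1}(t-1)^{a-1}$ divides $H'$. Hence $\deg H\ge2a-1$ and $(2a-1)p^j\le d$. Since $ap^j>r$, this contradicts the definition of $r$. Therefore $f(y)=G(0)=G(1)=f(y')$.
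\end{proof}

This already gives the right bound for two messages. Suppose that $\phi$ errs with probability at most $\eps$ on each of $x\ne x'$. By~\eqref{eq:SZ}, for $I\sim[n]_\sigma$ the map $\phi$ is identically $x$ on $E(x)+\F^I$ except with probability $2^d\eps$. The same holds for sparser random sets, and for $x'$. Assign each coordinate to one of $w=\lceil r/\sigma\rceil$ blocks at random. There are at most $(2e/\sigma)^r$ sets $S$ of size at most $r$. By the lemma, $\phi$ always errs somewhere on one of the spaces $E(x)+\F^{B_S}$ or $E(x')+\F^{B_S}$. The union bound gives $\eps\ge2^{-d-1}(\sigma/2e)^r$.

\section{Varieties under biased inputs}

\subsection{A weighted Hilbert function}
For $A\subseteq\F^n$, let $H_A(j)$ be the dimension of the space of functions on $A$ given by polynomials of degree at most $j$, with $H_A(j)=0$ for $j<0$. Equivalently, $H_A(j)$ is the largest size of a subset of $A$ on which such polynomials realize every function. We call such subsets \emph{$j$-interpolating}. For $s\in(0,1)$ put
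\[
\Lambda_s(A)=\frac{\sum_{j\ge0}H_A(j)s^j}{\sum_{j\ge0}H_{\F^n}(j)s^j}\in[0,1].
\]
Counting reduced monomials shows that the denominator is $N^n/(1-s)$, where $N=1+s+\dots+s^{p-1}$.

Let $\nu(a)=s^a/N$ for $0\le a<p$. A distribution on $\F$ is \emph{$s$-flat} if it gives every set of size $j$ mass at most $\nu(0)+\dots+\nu(j-1)$. Suppose a distribution gives one point a mass in $[\nu(p-1),\nu(0)]$ and is constant on the other points. Then it is a convex combination of rearrangements of $\nu$, so it is $s$-flat. This includes the uniform distribution.

\begin{lemma}[Domination]\label{lem:dom}
If $\pi=\pi_1\otimes\dots\otimes\pi_n$ with every $\pi_i$ $s$-flat, then $\pi(A)\le\Lambda_s(A)$.
\end{lemma}

\begin{proof}
It suffices to find $\mathcal M\subseteq\{0,\dots,p-1\}^n$ with $\nu^{\otimes n}(\mathcal M)\ge\pi(A)$ such that the monomials $y^\alpha$, $\alpha\in\mathcal M$, are linearly independent on $A$. Indeed, then $H_A(j)\ge|\{\alpha\in\mathcal M:|\alpha|\le j\}|$, which sums to $\Lambda_s(A)\ge\nu^{\otimes n}(\mathcal M)$.

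We use induction on $n$, the case $n=0$ being trivial. Let $A_a$ be the set of $y\in\F^{n-1}$ such that $(y,t)\in A$ for more than $a$ values of $t$. Take $\mathcal M_a$ for $A_a$ by induction, and put $\mathcal M=\bigcup_a\mathcal M_a\times\{a\}$. By flatness of $\pi_n$,
\[
\pi(A)\le\sum_a\nu(a)\,(\pi_1\otimes\dots\otimes\pi_{n-1})(A_a)\le\nu^{\otimes n}(\mathcal M).
\]
A nontrivial combination of monomials from $\mathcal M$ has the form $\sum_{b\le a}f_b(y)t^b$ for some $a$, where $f_a(y)\ne0$ for some $y\in A_a$. For this $y$ it has at most $a$ roots $t$, so it does not vanish on $A$.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Suppose that for each $y\in A_1$ some polynomial of degree at most $\Delta$ vanishes on $A_0$ but not at $y$. Then $\Lambda_s(A_0\cup A_1)\ge\Lambda_s(A_0)+s^\Delta\Lambda_s(A_1)$.
\end{lemma}

\begin{proof}
We may assume $\Delta$ is an integer. Let $Y$ be a largest $(j-\Delta)$-interpolating subset of $A_1$. For $y\in Y$, multiply its separating polynomial by a polynomial of degree at most $j-\Delta$ that agrees on $Y$ with the indicator of $y$. These products vanish on $A_0$ and are linearly independent on $Y$. Hence $H_{A_0\cup A_1}(j)\ge H_{A_0}(j)+H_{A_1}(j-\Delta)$. Multiply by $s^j$ and sum.
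\end{proof}

The next lemma bounds from below the weighted dimension of the polynomials supported in a variety.

\begin{lemma}\label{lem:greedy}
Let $V$ be a degree-$d$ variety and let $\eps\in(0,1)$. Then
\[
1-\Lambda_s(\F^n\setminus V)\ge\eps\,\Lambda_s(V)^{C},\qquad\text{where }C=1+\frac{pd\ln(1/s)}{(1-\eps)s^d}.
\]
\end{lemma}

\begin{proof}
Assume $V\ne\emptyset$, and write $\Lambda=\Lambda_s$ and $\beta=(1-\eps)(1-1/p)s^d$. Start with $W=\F^n$, and repeat the following step as long as $\Lambda(W\setminus V)>(1-\eps)\Lambda(W)$.

Let $f$ be a uniformly random linear combination of the polynomials defining $V$. It is nonzero at each point outside $V$ with probability $1-1/p$. Applying this to interpolating subsets of $W\setminus V$ gives
\[
\Exp_f\,\Lambda(W\cap\{f\ne0\})\ge(1-1/p)\Lambda(W\setminus V).
\]
Fix an $f$ that attains at least the mean. By Lemma~\ref{lem:sep}, $\Lambda(W\cap\{f=0\})\le(1-\beta)\Lambda(W)$. Replace $W$ by $W\cap\{f=0\}$.

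Since $W\supseteq V$ throughout, the process stops after $t\le\beta^{-1}\ln(1/\Lambda(V))$ steps. The indicator of the final $W$ has degree at most $\Delta=(p-1)dt$. Multiplying by it turns a polynomial that vanishes on $W\setminus V$ into one that is supported in $V$, without changing its values on $W$. Hence
\[
H_{\F^n}(j)-H_{\F^n\setminus V}(j)\ge H_W(j-\Delta)-H_{W\setminus V}(j-\Delta).
\]
Summing gives $1-\Lambda(\F^n\setminus V)\ge s^\Delta\eps\Lambda(W)\ge\eps s^\Delta\Lambda(V)$. Finally, the bound on $t$ gives $s^\Delta\ge\Lambda(V)^{C-1}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:variety}}
Take $s=\sigma$. Let $\pi$ and $\pi'$ be the distributions on $\F$ that are constant off $0$ and have $\pi(0)=\nu(0)$ and $\pi'(0)=\nu(p-1)$. Both are $s$-flat, and
\[
\pi(1)=\frac{s+\dots+s^{p-1}}{(p-1)N}=\sigma\pi'(1),\qquad\pi'(1)\ge\frac1p.
\]
Let $\omega=1/(p\pi'(1))$ and $J\sim[n]_\omega$. Sample the coordinates in $J$ from $\pi'$ and set the others to zero. Each coordinate then takes each nonzero value with probability $1/p$, so the result has law $\mu$. Using $\pi$ in place of $\pi'$ gives $\mu_\sigma$.

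Let $V_J=V\cap\F^J$. Lemmas~\ref{lem:dom} and~\ref{lem:greedy}, applied in $\F^J$, give
\[
(\pi')^{\otimes J}(V_J)\ge1-\Lambda_s(\F^J\setminus V_J)\ge\eps\,\Lambda_s(V_J)^C\ge\eps\,\pi^{\otimes J}(V_J)^C.
\]
Averaging over $J$ and using Jensen's inequality, we get $\mu(V)\ge\eps\mu_\sigma(V)^C$. Apply this to the degree-$d$ variety $V^t\subseteq\F^{nt}$, take $t$-th roots and let $t\to\infty$. This gives $\mu(V)\ge\mu_\sigma(V)^C$. As $\eps\to0$ we have $C\to1/\gamma$, which proves the first assertion.

For the second, each $\phi^{-1}(x)-E(x)$ is a degree-$d$ variety. By concavity,
\[
\Succ(E,\phi)\le\Exp_x\,\mu(\phi^{-1}(x))^\gamma\le\big(\Exp_x\,\mu(\phi^{-1}(x))\big)^\gamma=p^{-\gamma k}.
\]
This completes the proof.

\section{Certificates of low degree}

\subsection{Hashing on a subspace}
From now on, $\ell=d+2$ and $q=p^\ell$. For $U=(u_1,\dots,u_\ell)\in(\F^n)^\ell$ and $a\in\F^\ell$, write $aU=\sum_ia_iu_i$, and let $\langle U\rangle$ be the span of $U$. Given $g:\F^n\to\F^k$ of degree at most $d$ and a linear map $\theta=(\theta_1,\dots,\theta_m):\F^k\to\F^m$, put
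\[
\Psi_{g,\theta}(U,v)=\prod_{a\in\F^\ell,\ b\in\F}\ \prod_{i=1}^m\Big(1-\theta_i\big(g(aU+bv)\big)^{p-1}\Big).
\]
This polynomial has degree at most $dp^2qm$. It equals $1$ if $\theta\circ g$ vanishes on the span of $U$ and $v$, and it equals $0$ otherwise. We say that $(\theta,U)$ is \emph{sound} for $g$ if $g(v)=0$ for every $v\in\F^n$ with $\Psi_{g,\theta}(U,v)=1$.

\begin{lemma}[Hashing lemma]\label{lem:hash}
Let $g$ have degree at most $d$ and satisfy $g(0)=0$. A uniformly random pair $(\theta,U)$ is sound for $g$ with probability at least $1-(3/4)^m$.
\end{lemma}

Soundness concerns all $v$ at once, yet the bound does not depend on $n$. The proof uses B\'ezout's inequality~\cite{Hei} in the following form. Let $X\subseteq\overline\F^{\,n}$ be an irreducible algebraic set, and let $f$ have degree at most $D$ and not vanish identically on $X$. Then the components of $X\cap\{f=0\}$ have dimension $\dim X-1$, and their degrees sum to at most $D\deg X$. Slicing along a coordinate that is not constant on $X$ gives, by induction on the dimension,
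\begin{equation}\label{eq:count}
|X\cap\F_q^n|\le\deg(X)\,q^{\dim X}.
\end{equation}

\begin{proof}
\emph{Lifting to $\F_q$.} Let $\Tr(z)=z+z^p+\dots+z^{p^{\ell-1}}$, applied coordinatewise. It maps $\F_q^n$ to $\F^n$ and is $\F$-linear. For $1\le j<p$, let $D_j=jp^{d-1}$, and let $G_j$ be the homogeneous part of degree $D_j$ of the formal polynomial map $g\circ\Tr$. Note that $D_j\le q/4$. We claim that
\begin{equation}\label{eq:lift}
G_j(z)=-\sum_{\lambda\in\F_q^*}\lambda^{-D_j}g\big(\Tr(\lambda z)\big)\qquad\text{for all }z\in\F_q^n.
\end{equation}
The right side collects the monomials of $g\circ\Tr$ whose degree is congruent to $D_j$ modulo $q-1$. Such a degree has the form $p^{a_1}+\dots+p^{a_t}$, with $1\le t\le d$ and $0\le a_i<\ell$. We must show that it equals $D_j$.

Place tokens at the positions $a_1,\dots,a_t$ in $\mathbb Z/\ell\mathbb Z$, and give a token at position $a$ the value $p^a$. As long as some position holds at least $p$ tokens, merge $p$ of them into one token at the next position. A merge preserves the total value modulo $q-1$. It preserves the value exactly unless it goes from position $\ell-1$ to position $0$. There are at most $d-1$ merges. The final value lies in $[1,q-1]$, so it equals $D_j$, and all final tokens are at position $d-1$. A token created by a merge from $\ell-1$ to $0$ would need $d-1$ further merges to get there, which makes $d$ in all. So no such merge occurs, and~\eqref{eq:lift} follows.

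Next we show that
\begin{equation}\label{eq:recover}
G_1(v)+\dots+G_{p-1}(v)=g(v)\qquad\text{for all }v\in\F^n.
\end{equation}
Since $g(0)=0$, there are $c_i\in\F^k$ with $g(av)=\sum_{i=1}^{p-1}c_ia^i$ for all $a\in\F$. Thus $g(\Tr(\lambda v))=\sum_ic_i\Tr(\lambda)^i$. For $1\le i<p$, each exponent of $\lambda$ in $\Tr(\lambda)^i$ lies in $[1,q-1]$ and has base-$p$ digit sum $i$. The exponent $D_j$ occurs only for $i=j$, and then with coefficient $1$. So~\eqref{eq:lift} gives $G_j(v)=c_j$, which implies~\eqref{eq:recover}.

\smallskip
\emph{The extra zeros of the hash.} Let $\widetilde V\subseteq\overline\F^{\,n}$ be the common zero set of $G_1,\dots,G_{p-1}$. Let $W_i$ be the common zero set of the polynomials $\theta_h\circ G_j$ with $h\le i$ and $1\le j<p$. We construct finite families $\mathcal E_i$ of irreducible algebraic sets, none contained in $\widetilde V$, such that
\[
W_i\subseteq\widetilde V\cup\bigcup_{X\in\mathcal E_i}X.
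\]
Let $\mathcal E_0=\{\overline\F^{\,n}\}$, or $\mathcal E_0=\emptyset$ if $\widetilde V$ is the whole space. For each $X\in\mathcal E_{i-1}$, fix a $j$ such that $G_j$ does not vanish identically on $X$, and then reveal $\theta_i$. If $\theta_i\circ G_j$ vanishes on $X$, put $X$ in $\mathcal E_i$. This has probability at most $1/p$, because it confines $\theta_i$ to a proper subspace. Otherwise, put in $\mathcal E_i$ those components of $X\cap\{\theta_i\circ G_j=0\}$ that are not contained in $\widetilde V$.

Let $\Phi_i=\sum_{X\in\mathcal E_i}\deg(X)q^{\dim X-n}$. Then $\Phi_0\le1$. B\'ezout's inequality and $D_j\le q/4$ give $\Exp\,\Phi_i\le(1/p+1/4)\,\Exp\,\Phi_{i-1}$. Hence $\Exp\,\Phi_m\le(3/4)^m$.

Fix a basis $\xi_1,\dots,\xi_\ell$ of $\F_q$ over $\F$. The point $z=\sum_i\xi_iu_i$ is uniform in $\F_q^n$ and independent of $\theta$. By~\eqref{eq:count}, with probability at least $1-(3/4)^m$ it lies in no member of $\mathcal E_m$. We show that $(\theta,U)$ is then sound.

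\smallskip
\emph{Lines through $z$.} Suppose that $\Psi_{g,\theta}(U,v)=1$. For $\lambda,t\in\F_q$, the vector $\Tr(\lambda(z+tv))$ lies in the span of $U$ and $v$. By~\eqref{eq:lift}, $\theta(G_j(z+tv))=0$ for all $j$ and all $t\in\F_q$. Since $D_j<q$, this holds for all $t\in\overline\F$. So the irreducible set $\{z+tv:t\in\overline\F\}$ lies in $W_m$, and hence in $\widetilde V$ or in a single member of $\mathcal E_m$. It contains $z$, so it lies in $\widetilde V$. Thus $G_j(z+tv)$ is the zero polynomial in $t$. Its coefficient of $t^{D_j}$ is $G_j(v)$, so~\eqref{eq:recover} gives $g(v)=0$.
\end{proof}

\subsection{Dense varieties}
To apply the hashing lemma we need many subspaces on which $g$ vanishes.

\begin{lemma}\label{lem:sub}
There is a $K_0=K_0(p,d)\ge1$, with $K_0(2,d)=2^{d+2}$, for which the following holds. If $L\ge1$ and $V\subseteq\F^n$ is a degree-$d$ variety with $\mu(V)\ge e^{-L}$, then uniformly random $y$ and $U$ satisfy $\Pr[y+\langle U\rangle\subseteq V]\ge e^{-K_0L}$.
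\end{lemma}

\begin{proof}
For $p=2$, applying the Cauchy--Schwarz inequality $\ell$ times gives the standard lower bound $\mu(V)^{2^\ell}$ on the density of $\ell$-dimensional cubes in $V$.

For general $p$, let $n_0=\lceil C'L\rceil$ for a large constant $C'=C'(p,d)$. Let $V'$ be the preimage of $V$ under a uniformly random affine map $\F^{n_0}\to\F^n$. It is a degree-$d$ variety of expected density $\mu(V)$, so $\mu(V')\ge e^{-2L}$ with probability at least $e^{-2L}$. Suppose this happens. Let $P$ be a nonzero function supported in $V'$ whose degree $\Delta$ is as small as possible.

Take $s=1/(16q)$. The Hilbert functions of $\F^{n_0}$ and $\F^{n_0}\setminus V'$ agree below $\Delta$, so
\[
1-\Lambda_s(\F^{n_0}\setminus V')\le\sum_{j\ge\Delta}H_{\F^{n_0}}(j)s^j\le\frac{2^{-\Delta}}{(1-2s)^{n_0+1}}\le2^{-\Delta+4s(n_0+1)}.
\]
By Lemmas~\ref{lem:dom} and~\ref{lem:greedy}, the left side is at least $e^{-O_{p,d}(L)}$. Hence $q\Delta\le n_0/4+O_{p,d}(L)\le n_0/2$ if $C'$ is large enough.

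The polynomial $\prod_{a\in\F^\ell}P(y+aU)$ has degree at most $q\Delta$ in $(y,U)$. It is nonzero when $U=0$ and $P(y)\ne0$. By~\eqref{eq:SZ}, at least a fraction $2^{-n_0/2}$ of all pairs $(y,U)$ satisfy $y+\langle U\rangle\subseteq V'$. The fraction of pairs with $U$ linearly dependent is at most $p^{\ell-n_0}\le2^{-n_0/2-1}$. Each remaining pair is sent by the random affine map to a uniformly random pair in $\F^n$. The probability in the statement is therefore at least $e^{-2L}2^{-n_0/2-1}$.
\end{proof}

\begin{corollary}[Dense varieties support low-degree polynomials]\label{cor:cert}
There is a $K=K(p,d)\ge1$, with $K(2,d)=2^{O(d)}$, for which the following holds. For $L\ge1$, every degree-$d$ variety of density at least $e^{-L}$ contains the support of a nonzero function of degree at most $KL$.
\end{corollary}

\begin{proof}
Write the variety as $V=\{g=0\}$. By Lemma~\ref{lem:sub} we may translate it so that $\Pr_U[\langle U\rangle\subseteq V]\ge e^{-K_0L}$. In particular $g(0)=0$. Take $m=\lceil4K_0L\rceil$, so that $(3/4)^m<e^{-K_0L}$. By Lemma~\ref{lem:hash}, some sound pair $(\theta,U)$ has $\langle U\rangle\subseteq V$. Then $\Psi_{g,\theta}(U,\cdot)$ is supported in $V$, equals $1$ at the origin, and has degree at most $dp^2qm$.
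\end{proof}

\section{Hardness of decoding at low noise}

\subsection{Local certificates}
Fix $\phi$. For $y\in\F^n$ and $B\subseteq[n]$, let $\kappa(y,B)$ be the least degree of a polynomial $P$ on $\F^B$ such that $P(0)\ne0$, and $\phi(y+h)=\phi(y)$ whenever $P(h)\ne0$. For any $B$ and $B'$,
\begin{equation}\label{eq:lip}
\kappa(y,B')\le\kappa(y,B)+(p-1)|B'\setminus B|.
\end{equation}
To see this, restrict $P$ to $\F^{B\cap B'}$ and multiply by $\prod_{i\in B'\setminus B}(1-h_i^{p-1})$.

To pass from rare sets $B$ to typical ones we use a one-sided inequality of Talagrand's type~\cite{Tal}. Another of his inequalities serves a similar purpose in~\cite{BC}.

\begin{lemma}\label{lem:tal}
Let $\mathcal D$ be a nonempty family of subsets of $[n]$ that is closed under taking subsets, and let $\dist(B',\mathcal D)=\min_{B\in\mathcal D}|B'\setminus B|$. If $0\le2\tau'\le\tau<1$, then
\[
\Exp_{B'\sim[n]_{\tau'}}2^{\dist(B',\mathcal D)}\le1\big/\Pr_{B\sim[n]_\tau}[B\in\mathcal D].
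\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\mathcal D_0$ and $\mathcal D_1$ consist of the sets $B\subseteq[n-1]$ with $B\in\mathcal D$ and with $B\cup\{n\}\in\mathcal D$, respectively. Since $\mathcal D_1\subseteq\mathcal D_0$, their probabilities are $a$ and $za$ for some $z\in[0,1]$.

Let $B''=B'\setminus\{n\}$. If $n\notin B'$, then $\dist(B',\mathcal D)\le\dist(B'',\mathcal D_0)$. If $n\in B'$, it is at most $1+\dist(B'',\mathcal D_0)$, and also at most $\dist(B'',\mathcal D_1)$ when $z>0$. Since $\min\{2,1/z\}\le1+2(1-z)$, the expectation is at most
\[
\frac{1-\tau'+\tau'\min\{2,1/z\}}a\le\frac{1+\tau(1-z)}a\le\frac1{(1-\tau)a+\tau za}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
Write $\Succ(E,\phi)=e^{-R}$. Put $L=R+1$ and $\Delta=KL$, with $K$ from Corollary~\ref{cor:cert}. Define $\tau$ by $(1-\tau)^2=1-\sigma$, so that $\tau\ge\sigma/2$. In what follows, $x\in\F^k$ is uniform and $y=E(x)+Z'$, with $Z'\sim\mu_\tau$.

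\subsubsection*{Step 1: Finding local certificates}
For $I\subseteq[n]$ let $V_{x,I}=\{z\in\F^I:\phi(E(x)+z)=x\}$. If $I\sim[n]_\sigma$, the density of $V_{x,I}$ in $\F^I$ has mean $e^{-R}$. So with probability at least $e^{-R}-e^{-L}\ge e^{-L}$ over $(x,I)$, this density is at least $e^{-L}$. For each such pair, Corollary~\ref{cor:cert} gives a nonzero reduced polynomial $P_{x,I}$ on $\F^I$ that has degree at most $\Delta$ and is supported in $V_{x,I}$.

Generate $I$ as $I'\cup B$ with independent $I',B\sim[n]_\tau$, and take $Z'$ uniform in $\F^{I'}$. Given $I$, the set $I'$ contains each element of $I$ independently with probability $\tau/\sigma\ge1/2$. With probability at least $2^{-\Delta}$ it contains all variables of a fixed monomial of $P_{x,I}$, and then $P_{x,I}$ is not the zero function on $\F^{I'}$. By~\eqref{eq:SZ}, $P_{x,I}(Z')\ne0$ with conditional probability at least $4^{-\Delta}$. In that event $\phi(y)=x$, and the polynomial $h\mapsto P_{x,I}(Z'+h)$ shows that $\kappa(y,B)\le\Delta$. Therefore
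\[
\Pr\big[\phi(y)=x\text{ and }\kappa(y,B)\le\Delta\big]\ge e^{-L}4^{-\Delta}\ge2^{-4\Delta}.
\]
The set $B$ is independent of $(x,y)$. So with probability at least $2^{-4\Delta-1}$ over $(x,y)$, we have $\phi(y)=x$ and $\Pr_B[\kappa(y,B)\le\Delta]\ge2^{-4\Delta-1}$. For such a pair, apply Lemma~\ref{lem:tal} to $\mathcal D=\{B:\kappa(y,B)\le\Delta\}$. With~\eqref{eq:lip} and Jensen's inequality, this gives
\begin{equation}\label{eq:mean}
\Exp_{B'\sim[n]_{\tau'}}\kappa(y,B')\le\Delta+(p-1)(4\Delta+1)\le5p\Delta\qquad\text{for all }\tau'\le\sigma/4.
\end{equation}

\subsubsection*{Step 2: Choosing the partition}
Assign each coordinate independently and uniformly to one of $w=\lceil4r/\sigma\rceil$ blocks. The number $T$ of sets $S\subseteq[w]$ with $|S|\le r$ satisfies
\[
T\le(ew/r)^r\le(14/\sigma)^r.
\]
For these sets, $B_S\sim[n]_{|S|/w}$ and $|S|/w\le\sigma/4$. Let $M=\lceil10p\Delta T\rceil$. By~\eqref{eq:mean}, Markov's inequality and averaging, we can fix a partition such that
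\begin{equation}\label{eq:part}
\Pr_{x,y}\Big[\phi(y)=x\text{ and }\sum_{|S|\le r}\kappa(y,B_S)\le M\Big]\ge2^{-4\Delta-2}.
\end{equation}
Define $g_y:\F^n\to\F^{kT}$ by~\eqref{eq:g} for this partition.

\subsubsection*{Step 3: Choosing one hash for all messages}
Let $y$ be as in~\eqref{eq:part}, and let $P_S$ attain $\kappa(y,B_S)$. The polynomial $P(v)=\prod_SP_S(v_{B_S})$ has degree at most $M$, is nonzero at $0$, and is supported in $\{g_y=0\}$. Applying~\eqref{eq:SZ} to $\prod_{a\in\F^\ell}P(aU)$ shows that $g_y$ vanishes on $\langle U\rangle$ for at least a fraction $2^{-qM}$ of all $U$.

Let $m=3(qM+1)$, so that $(3/4)^m\le2^{-qM-1}$. For a linear map $\theta:\F^{kT}\to\F^m$, define
\[
A_x=\big\{(y,U):\ \phi(y)=x,\ g_y\text{ vanishes on }\langle U\rangle,\ (\theta,U)\text{ is sound for }g_y\big\}.
\]
By Lemma~\ref{lem:hash},~\eqref{eq:part} and averaging, we can fix $\theta$ such that, for uniform $U$,
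\begin{equation}\label{eq:large}
\Pr_{x,y,U}\big[(y,U)\in A_x\big]\ge2^{-4\Delta-2}\,2^{-qM-1}\ge2^{-m}.
\end{equation}

Put $Q(y,U,y')=\Psi_{g_y,\theta}(U,y'-y)$. Since $g_y(v)$ has degree at most $d$ jointly in $(y,v)$, the total degree of $Q$ in all its arguments is at most $\Gamma=dp^2qm$. For $(y,U)\in A_x$ and $(y',U')\in A_{x'}$ with $x\ne x'$, we have
\begin{equation}\label{eq:sep}
Q(y,U,y)=1,\qquad Q(y,U,y')\,Q(y',U',y)=0.
\end{equation}
The first identity holds because $g_y$ vanishes on $\langle U\rangle$. If the second failed, soundness would give $g_y(y'-y)=0$ and $g_{y'}(y-y')=0$. Lemma~\ref{lem:two} would then give $x=x'$.

\subsubsection*{Step 4: Counting the messages}
We bound $k$ in two ways.

First, fix $(y,U)\in A_x$. By~\eqref{eq:sep}, the polynomial $(y',U')\mapsto Q(y,U,y')Q(y',U',y)$ is nonzero at $(y,U)$ and vanishes on every $A_{x'}$ with $x'\ne x$. Its degree is at most $2\Gamma$. Adding the sets $A_x$ one at a time and using Lemma~\ref{lem:sep} in $\F^{n(\ell+1)}$, we get $\sum_x\Lambda_s(A_x)\le s^{-2\Gamma}$.

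Take $s=\sigma/4$. Given $x$, the coordinates of $(y,U)$ are independent. They are $s$-flat, since $1/p\le1-\tau(1-1/p)\le1-s\le\nu(0)$. Lemma~\ref{lem:dom} and~\eqref{eq:large} now give $p^k2^{-m}\le(4/\sigma)^{2\Gamma}$. As $m\le\Gamma$, this implies
\begin{equation}\label{eq:first}
k\ln2\le3\Gamma\ln(4/\sigma).
\end{equation}

The second bound is a rank argument in the style of Haemers~\cite{Hae}. By~\eqref{eq:large}, at least $p^k2^{-m}$ of the sets $A_x$ are nonempty. Choose a point $(y_x,U_x)$ in each of them. The matrix with entries $Q(y_x,U_x,y_{x'})$ has rank at most $\binom{n+\Gamma}{\Gamma}$, because each row lists values of an $n$-variate polynomial of degree at most $\Gamma$. By~\eqref{eq:sep}, its entrywise product with its transpose is the identity. Rank is submultiplicative under entrywise products, so $p^k2^{-m}\le\binom{n+\Gamma}{\Gamma}^2$. Hence
\begin{equation}\label{eq:second}
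k\ln2\le3\Gamma\ln\big(e(1+n/\Gamma)\big).
\end{equation}
If $\beta=\Gamma/k\le1$, then~\eqref{eq:second} gives $\ln2\le3\beta\ln(e/\beta)+3\beta\ln(1+n/k)$. One of the two terms is at least $\frac12\ln2$. So in all cases $\Gamma=\Omega(k/\ln(2+n/k))$.

\subsubsection*{Conclusion}
Tracing the definitions gives $\Gamma\le p^{O(d)}K\sigma^{-r}(R+1)$. Combining this with~\eqref{eq:first} and the last bound, we obtain
\[
R+1\ge\frac{c\,\sigma^rk}{\ln\big(2+\min\{1/\sigma,\,n/k\}\big)},\qquad c=p^{-O(d)}/K.
\]
Apply this inequality to $t$ parallel copies of $E$ and $\phi$. That multiplies $R$, $k$ and $n$ by $t$ and leaves the degree unchanged. Dividing by $t$ and letting $t\to\infty$ removes the term $+1$. For $p=2$ we have $K=2^{O(d)}$, so $c\ge c_0^{\,d}$. This completes the proof.

\appendix
\section{Matching decoders}\label{app}

Here we prove Theorem~\ref{thm:match}. In each case it suffices to treat one symbol, or one group of $b$ symbols in part~(2), and to take parallel copies.

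For $a,a'\ge1$ define
\[
\Th_{a,a'}(y)=\sum_{S\subseteq[a+a'-1],\ |S|\ge a}\ \prod_{i\in S}y_i\prod_{i\notin S}(1-y_i).
\]
This polynomial has degree at most $a+a'-1$. It equals $0$ if fewer than $a$ inputs are nonzero. The same sum taken over all $S$ is $1$, so it equals $1$ if fewer than $a'$ inputs differ from $1$.

Parts~(1) and~(2) use the following code. A message $x\in\F^b$ is encoded by $p^b$ strings $y^{(x')}$, one for each $x'\in\F^b$. The string $y^{(x)}$ is all ones and the others are all zeros. The decoder is $\sum_{x'}f(y^{(x')})\,x'$ for a suitable polynomial $f$. It is correct whenever $f$ recovers the bit carried by every string.

\smallskip
\emph{Part (1).} Write $r=au$, where $u=p^j$ and $(2a-1)u\le d$. Let $e_i$ be the $i$-th elementary symmetric polynomial in $2u-1$ variables. Then
\[
e_u(z+\mathbf 1)=\sum_{i=0}^u\binom{u-1+i}{i}e_{u-i}(z)=e_u(z)+1,
\]
because $\sum_i\binom{u-1+i}it^i=(1-t)^{-u}=(1-t^u)^{-1}$ over $\F$. So $e_u$ recovers a repeated bit from fewer than $u$ errors. Let $f$ be $\Th_{a,a}$ applied to $2a-1$ copies of $e_u$ on disjoint variables. It has degree at most $d$, uses at most $4r$ variables, and recovers a repeated bit from fewer than $au=r$ errors. With $b=1$, the error probability is at most $p\binom{4r}r\sigma^r\le p(16\sigma)^r$.

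\smallskip
\emph{Part (2).} Take $f=\Th_{r+1,r}$, which has $2r=d$ variables. It needs at least $r$ errors to fail on the all-ones string and at least $r+1$ errors to fail on any other. The error probability is at most $4^r\sigma^r+p^b4^r\sigma^{r+1}\le2(4\sigma)^r$.

\smallskip
\emph{Part (3).} Write $r=2^j$. Repeat the bit $3^j$ times and decode with $j$ levels of the majority $y_1y_2+y_1y_3+y_2y_3$. The degree is at most $r$. Each level turns an error probability $\eta$ into one of at most $3\eta^2$. Starting from $\eta=\sigma/2$, the final error probability is at most $(3\sigma/2)^r$.

\end{document}
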